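\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\ep}{\epsilon}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dc}{d_{\mathcal{C}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{Small eigenvalues of random 3-manifolds via Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hamenst\"adt and Viaggi that a random
Heegaard splitting $M$ of genus $g\ge2$ has smallest positive eigenvalue at most
$c/\vol(M)^2$. The proof exhibits $M$ as a long Dehn filling of a manifold with
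two cusps that are far apart.
\end{abstract}

\maketitle

\section{Introduction}

Perelman's work decides which closed 3-manifolds are hyperbolic, and Mostow
rigidity turns their geometric invariants into topological ones. Neither theorem
explains how to read such an invariant from a description of the manifold. The
usual approach is to build a model of the metric from combinatorial data,
following \cite{M10}, \cite{BCM12}. The purpose of this article is to show that
the small eigenvalues of a random 3-manifold can be estimated without a model.

Let $H$ be an oriented handlebody of genus $g\ge2$ with boundary $\Sigma$. An
element $f$ of the mapping class group $\Mod(\Sigma)$ defines a \emph{Heegaard
splitting} $M_f$: take a second copy of $H$ with the opposite orientation, and
attach each of its boundary points $x$ to the point $f(x)$ of the first copy. Fix
a symmetric probability measure $\mu$ on $\Mod(\Sigma)$ whose support is a finite
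generating set, and let $\omega_n=s_1\cdots s_n$ be a product of $n$ independent
steps with law $\mu$. The manifold $M_{\omega_n}$ is the \emph{random Heegaard
splitting} of Dunfield and Thurston \cite{DT06}. Maher \cite{Ma10} showed that it
is hyperbolic with probability tending to one.

Write $0<\lambda_1(M)\le\lambda_2(M)\le\cdots$ for the positive eigenvalues of the
Laplacian of a closed hyperbolic 3-manifold $M$, counted with multiplicity. Schoen
\cite{S82} bounded $\lambda_1(M)$ from below by a universal multiple of
$\vol(M)^{-2}$. For manifolds of Heegaard genus $g$, the results of Buser
\cite{Bu82} and Lackenby \cite{L06} give an upper bound of order $\vol(M)^{-1}$.
An upper bound matching Schoen's was found by White \cite{Wh13} when the
injectivity radius is also bounded from below, by Baik, Gekhtman and Hamenst\"adt
\cite{BGH20} for random mapping tori, and by Hamenst\"adt and Viaggi \cite{HV22}
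for random Heegaard splittings. We give a new proof of the last result.

\begin{theo}\label{main}
For $g\ge2$ and $\mu$ as above there is a number $c>1$ such that, with probability
tending to one as $n\to\infty$, the manifold $M=M_{\omega_n}$ is hyperbolic,
$n/c\le\vol(M)\le cn$, and
\[
\lambda_k(M)\le\frac{c\,k^2}{\vol(M)^2}\qquad\text{for all }1\le k\le\vol(M)/c.
\]
In particular,
\[
\lambda_1(M)\le\frac{c}{\vol(M)^2}\quad\text{and}\quad
\lambda_{\lfloor\vol(M)/c\rfloor}(M)\le c.
\]
\end{theo}

The last two inequalities are Theorem 1 of \cite{HV22}. There, as here, the
measure $\mu$ is fixed in advance, and the constant depends on it as well as on
$g$. The linear growth of the volume is also known \cite{Ma10}, \cite{HV22}.

The proof in \cite{HV22} constructs a metric of curvature close to $-1$ from the
Ending Lamination Theorem and the behavior of random Teichm\"uller geodesics. It
then compares this metric with the hyperbolic one by the method of \cite{BCG95}.
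Hamenst\"adt and J\"ackel \cite{HJ22} obtain such a comparison from a stability
theorem for Einstein metrics. The work closest to ours is that of Feller, Sisto
and Viaggi \cite{FSV25}. They construct a bilipschitz model by drilling out four
pants decompositions and filling them in again, and they point out that the model,
together with \cite{BGH20}, recovers the bound on $\lambda_1$. Much of their effort
goes into showing that the filling slopes are long. For this they use the model
manifolds of \cite{M10}, \cite{BCM12} and ergodic properties of the walk. See
\cite{FSV24} for further estimates of this kind.

\subsection*{Strategy of the proof}
We take from \cite{FSV25} the idea of drilling and filling, but we drill only two
curves, and we never estimate the length of a particular slope.

A long random word contains powers of a fixed Dehn twist $T$. We single out two of
them and write
\[
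\omega_n=f_1\,T^p\,f_2\,T^q\,f_3 .
\]
Changing $p$ and $q$ changes only the filling slopes of a two-cusped manifold $N$
determined by $f_1,f_2,f_3$. Whatever the shape of the cusps, only boundedly many
exponents give short slopes. On the other hand, we can arrange that, conditionally
on $f_1,f_2,f_3$, the exponents are uniformly distributed on a large set. So the
slopes are long with high probability, and $M_{\omega_n}$ contains a bilipschitz
copy of the thick part of $N$.

We need just one fact about the geometry of $N$: a path between its cusps must
travel a distance of order at least $n$ through the thick part. The distance from
one cusp, measured in the thick part, then serves as a test function. This gives
our main technical result, Theorem \ref{filling}, which involves no probability.

Besides classical facts, we quote three theorems: Maher's linear growth of the
Hempel distance, Thurston's hyperbolization of Haken manifolds, and the uniform
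Dehn filling theorem. We use no model manifolds, ending laminations, Teichm\"uller
geodesics, geometric limits or barycenter maps.

Two of the steps have close relatives. The bound on the number of exceptional
powers of a twist is modeled on results for mapping tori \cite{Fa87},
\cite{BGZ01}. Resampling a few blocks of a random word while freezing the others
is in the spirit of Gou\"ezel's pivoting argument \cite{Go22}.

\subsection*{Organization of the article}
Section \ref{sec:thin} recalls what we need about thin parts and Dehn filling.
Section \ref{sec:drilled} introduces the manifold $N$, and Section
\ref{sec:width} estimates the distance between its cusps. In Section
\ref{sec:filling} we fill the cusps and bound the eigenvalues. Section
\ref{sec:random} contains the probabilistic argument and the proof of Theorem
\ref{main}.

\section{Thin parts and Dehn filling}\label{sec:thin}

In this section $N=\mb{H}^3/\Gamma$ is any orientable hyperbolic 3-manifold of
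finite volume.

\subsection{Thick-thin decomposition}
The \emph{thin part} $N^{<\ep}$ is the set of points lying on an essential loop of
length less than $\ep$. Its complement $N^{\ge\ep}$ is the \emph{thick part}. Fix
a Margulis constant $\ep_0<1$ (see Chapter D of \cite{BP92}). For $\ep\le\ep_0$,
the components of $N^{<\ep}$ are tubes and cusps, and have abelian fundamental
group. The thick part is compact and connected, and its boundary consists of tori.

\begin{dfn}[Thick Length]
The \emph{$\ep$-thick length} of a piecewise smooth path in $N$ is the length of
its portion in $N^{\ge\ep}$. For a path in a covering of $N$ it is the $\ep$-thick
length of the projection.
\end{dfn}

\begin{lem}\label{margulis}
For every $L>0$ there are $\ep\in(0,\ep_0)$ and $m\ge1$, independent of $N$, with
the following properties.
\begin{enumerate}
\item The distance from $N^{<\ep}$ to $N^{\ge\ep_0}$ is greater than $L+1$.
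\item Let $\sigma$ be a finite or infinite path in $\mb{H}^3$ of $\ep$-thick
length at most $1$. The elements of $\Gamma$ which move some point of $\sigma$ by
at most $L$ lie in a union of $m$ abelian subgroups.
\end{enumerate}
\end{lem}

\begin{proof}
Property (1) holds for all small $\ep$ by the estimates of Brooks and Matelski
\cite{BM82} on the depth of Margulis tubes. Fix such an $\ep$.

Suppose that $\sigma$ projects into $N^{\ge\ep}$, and let $x$ be one of its
points. Then $\sigma$ has length at most $1$, so the elements in question move $x$
by at most $L+2$. The balls of radius $\ep/2$ about the points of $\Gamma x$ are
disjoint. Comparing volumes bounds the number of these elements in terms of $L$
and $\ep$.

Otherwise every point of $\sigma$ is within distance $1$ of the preimage of
$N^{<\ep}$. By (1), the closed $L$-neighborhood of $\sigma$ lies in a single
component of the preimage of $N^{<\ep_0}$. The elements in question stabilize this
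component, and its stabilizer is abelian.
\end{proof}

\subsection{Long and short slopes}
The \emph{normalized length} of a slope on a cusp is its length on a horospherical
torus rescaled to have area one. The following is the uniform Dehn filling
theorem. It is due to Hodgson and Kerckhoff \cite{HK08} and Brock and Bromberg
\cite{BB04}, and we use the version of Futer, Purcell and Schleimer \cite{FPS22}.

\begin{thm}[\cite{HK08}, \cite{BB04}, \cite{FPS22}]\label{dehn}
For every $\ep\in(0,\ep_0)$ there is $\Lambda>0$ such that the following holds.
Suppose that $N$ has two cusps, and let $M$ be obtained by filling both along
slopes of normalized length at least $\Lambda$. Then $M$ is hyperbolic, and there
is an embedding $\psi:N^{\ge\ep}\to M^{\ge\ep/2}$ which distorts the length of
tangent vectors by a factor of at most $2$.
\end{thm}

In detail, for large $\Lambda$ the manifold $M$ is hyperbolic and the cores of the
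fillings are geodesics \cite{HK08}. Their total length is less than
$2\pi/(\Lambda^2/2-28.78)$ by Corollary 6.13 of \cite{FPS22}. Theorem 1.2 of
\cite{FPS22}, with bilipschitz constant $2$, then provides $\psi$.

\begin{lem}\label{slopes}
Let $\mf{m},\mf{l}$ be a basis of the first homology of a cusp. There are at most
$\Lambda^2+1$ integers $p$ for which $\mf{m}+p\,\mf{l}$ has normalized length less
than $\Lambda$.
\end{lem}

\begin{proof}
Realize the homology as a Euclidean lattice of covolume one. The parallelogram
spanned by $\mf{m}+p\,\mf{l}$ and $\mf{m}+p'\mf{l}$ has area $|p-p'|$. If both
vectors are shorter than $\Lambda$, then $|p-p'|<\Lambda^2$.
\end{proof}

\section{Drilled Heegaard splittings}\label{sec:drilled}

The goal of this section is to present all the splittings $M_{f_1T^pf_2T^qf_3}$
with given $f_1,f_2,f_3$ as Dehn fillings of one hyperbolic manifold.

\subsection{Curve graph and disk set}
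By a \emph{curve} we mean an essential simple closed curve on $\Sigma$, usually
taken up to isotopy. The \emph{curve graph} $\mathcal{C}$ has a vertex for each
curve and an edge for each pair of disjoint curves. We write $\dc$ for its metric,
and also for the least distance between two subsets. The \emph{disk set}
$\D\subset\mathcal{C}$ consists of the curves that bound disks in $H$. The two
handlebodies of $M_f$ have disk sets $\D$ and $f\D$, and $\dc(\D,f\D)$ is the
\emph{Hempel distance} of the splitting \cite{He01}.

\begin{center}
\begin{minipage}{.8\linewidth}
{\bf Standing assumptions}. We fix a non-separating curve $a\in\D$, and $T$ is the
Dehn twist about $a$. A triple $(f_1,f_2,f_3)$ of mapping classes is called
\emph{admissible} if $\dc(\D,f_1a)$, $\dc(a,f_2a)$ and $\dc(a,f_3\D)$ are all at
least $3$.
\end{minipage}
\end{center}

\begin{dfn}[Drilled Manifold]
For an admissible triple put $f=f_1f_2f_3$, $\alpha=f_1a$ and $\beta=f_1f_2a$.
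Thicken the Heegaard surface so that $M_f=H^-\cup(\Sigma\times[0,1])\cup H^+$,
where $H^-$ and $H^+$ have disk sets $\D$ and $f\D$. The \emph{drilled manifold}
is
\[
N=M_f-\bigl(\alpha\times\{0\}\cup\beta\times\{1\}\bigr),
\]
and its \emph{middle surface} is $S=\Sigma\times\{1/2\}$.
\end{dfn}

Admissibility says that $\dc(\D,\alpha)$, $\dc(\alpha,\beta)$ and
$\dc(\beta,f\D)$ are at least $3$.

\begin{pro}\label{drilled}
The drilled manifold of an admissible triple has the following properties.
\begin{enumerate}
\item It is hyperbolic of finite volume, with two cusps.
\item The surface $S$ is $\pi_1$-injective and separates the cusps. The curves
$\alpha$ and $\beta$ on $S$ are parabolic.
\item The cusps have homology bases $\mf{m}_\alpha,\mf{l}_\alpha$ and
$\mf{m}_\beta,\mf{l}_\beta$ such that, for all $p,q\in\mb{Z}$, filling along
$\mf{m}_\alpha+p\,\mf{l}_\alpha$ and $\mf{m}_\beta+q\,\mf{l}_\beta$ gives
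$M_{f_1T^pf_2T^qf_3}$.
\end{enumerate}
\end{pro}

\subsection{The proof of Proposition \ref{drilled}}
The argument is standard. Compare \cite{FSV25}, where a single curve is drilled.

\begin{proof}
The surfaces $F_0=(\Sigma-\alpha)\times\{0\}$ and $F_1=(\Sigma-\beta)\times\{1\}$
cut $N$ into three irreducible pieces, which come from $H^-$, $\Sigma\times[0,1]$
and $H^+$. No curve in $\D$ is disjoint from $\alpha$, so $F_0$ is
$\pi_1$-injective in $H^-$ by the Loop Theorem. The same holds for $F_1$ in $H^+$,
and both surfaces are $\pi_1$-injective in the product. Hence $N$ is irreducible
and each piece is $\pi_1$-injective in $N$. In particular, so is $S$.

We show that every incompressible torus $E\subset N$ is peripheral. Isotope $E$ to
meet $F_0\cup F_1$ transversely in as few circles as possible. There is at least
one circle, since no piece has $\mb{Z}^2$ in its fundamental group. By the usual
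innermost disk argument, the circles cut $E$ into $\pi_1$-injective annuli. None
of these runs from $F_0$ to $F_1$, as it would give a curve disjoint from both
$\alpha$ and $\beta$. By symmetry we may assume that $E$ misses $F_1$.

Each of the annuli $B$ is parallel, in its piece, to an annulus
$B'\subset\Sigma\times\{0\}$. In the product this is Corollary 3.2 of \cite{W68}.
In $H^-$, an incompressible annulus which is not boundary parallel can be boundary
compressed to an essential disk disjoint from it. Since $\partial B$ misses
$\alpha$, such a disk would give $\dc(\D,\alpha)\le2$.

Every $B'$ contains $\alpha$, for otherwise we could push $B$ across $B'$ and
remove circles. The boundary circles of the annuli $B'$ are pairwise disjoint or
equal, so the union of the $B'$ is an annular neighborhood of $\alpha$. Moving
each $B$ close to $B'$ homotopes $E$, within $N$, into a solid torus with core
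$\alpha\times\{0\}$. Thus $E$ is peripheral.

By Thurston's hyperbolization theorem \cite{Th82}, an irreducible link complement
in a closed orientable 3-manifold, all of whose incompressible tori are
peripheral, is Seifert fibered or hyperbolic of finite volume. A Seifert manifold
with boundary contains no closed incompressible surface of genus at least $2$.
This proves (1). The rest of (2) is clear, since $\alpha$ and $\beta$ can be
pushed vertically into the cusps.

Finally, let $T_\alpha$ and $T_\beta$ be the twists about $\alpha$ and $\beta$.
Then
\[
f_1T^pf_2T^qf_3=T_\alpha^p\,T_\beta^q\,f .
\]
The corresponding splitting is obtained from $M_f$ by cutting along
$\Sigma\times\{0\}$ and $\Sigma\times\{1\}$ and regluing by $T_\alpha^p$ and
$T_\beta^q$. Regluing by the $p$-th power of a twist is Dehn surgery on the
twisting curve along $\mf{m}+p\,\mf{l}$, where $\mf{m}$ is the meridian and
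$\mf{l}$ is the suitably oriented longitude lying in the surface \cite{Li62}. This
is (3).
\end{proof}

\section{Width of the drilled manifold}\label{sec:width}

Let $N=\mb{H}^3/\Gamma$ be the drilled manifold of an admissible triple. Its
\emph{$\ep$-width} is the infimum of the $\ep$-thick lengths of paths joining the
two cusp components of $N^{<\ep}$. The goal of this section is the following
estimate.

\begin{pro}\label{width}
There are $\ep\in(0,\ep_0)$ and $m\ge1$, depending only on $g$, such that the
$\ep$-width $D$ of $N$ satisfies
\[
\dc(\alpha,\beta)\le4m(D+2)+4 .
\]
\end{pro}

For Kleinian surface groups, estimates of this type are due to Bowditch \cite{Bo}
and to Brock and Bromberg (Theorem 7.16 of \cite{BB11}); see also \cite{BS14}. The
idea is to move a surface across the manifold, as in the work of Thurston and
Canary \cite{C96}, and to count the short curves it leaves along a path. We give a
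complete proof, in which only the area of the surfaces needs to be controlled.

Put $G=\pi_1(S)<\Gamma$ and $Q=\mb{H}^3/G$. The surface $S$ lifts to a closed
surface $\hat S\subset Q$. We call a map $\Sigma\to Q$ \emph{marked} if it is
homotopic to this lift.

\subsection{Surfaces of bounded area}

\begin{lem}\label{family}
There is $A\ge2$, depending only on $g$, with the following property. For every
$\ep>0$ there are a continuous family $(\rho_t)_{t\in[0,1]}$ of smooth metrics on
$\Sigma$ of area at most $A$, and marked $1$-Lipschitz maps
$\Phi_t:(\Sigma,\rho_t)\to Q$, such that $\Phi_0(\alpha)$ and $\Phi_1(\beta)$
project into $N^{<\ep}$.
\end{lem}

\begin{proof}
Fix a smooth triangulation $\tau$ of $\Sigma$ containing $a$ in its 1-skeleton.
Fix also a finite symmetric generating set of $\Mod(\Sigma)$, represented by
piecewise linear homeomorphisms. There is a number $\Delta=\Delta(g)$ such that,
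for each generator $\phi$, the triangulations $\tau$ and $\phi\tau$ have a common
affine subdivision with at most $\Delta$ triangles. Write $f_2$ as a product
$\phi_1\cdots\phi_\ell$ of generators, represent $f_1$ by a piecewise linear
homeomorphism, and put $\tau_i=f_1\phi_1\cdots\phi_i\tau$. Then $\alpha$ lies in
the 1-skeleton of $\tau_0$, and $\beta$ in that of $\tau_\ell$. Any two
consecutive $\tau_i$ have a common affine subdivision with at most $\Delta$
triangles.

Use the hyperboloid model, and let $\mathcal{L}\subset\mb{R}^{3,1}$ be the convex
cone of future timelike vectors. For each $i$ choose a $G$-equivariant map
$\Psi_i:\widetilde\Sigma\to\mathcal{L}$ which is affine on the lifted triangles of
$\tau_i$. The image of one vertex in each orbit can be chosen freely. Interpolate
linearly:
\[
\Psi_t=(i-t)\Psi_{i-1}+(t-i+1)\Psi_i\qquad\text{for }t\in[i-1,i].
\]
Radial projection $\mathcal{L}\to\mb{H}^3$ turns $\Psi_t$ into a marked map
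$\Phi_t:\Sigma\to Q$. It takes each triangle of the common subdivision onto a
geodesic triangle, injectively unless the image lies in a geodesic. So $\Phi_t$
has area at most $\pi\Delta$.

The stabilizer of a lift $\tilde\alpha$ of $\alpha$ is generated by a parabolic
element. It therefore preserves a horoball which projects into $N^{<\ep}$. Choose
$\Psi_0$ to send the vertices of $\tilde\alpha$ into this horoball. By convexity,
$\Phi_0(\alpha)$ projects into $N^{<\ep}$. Choose $\Psi_\ell$ in the same way for
$\beta$.

Now approximate the finitely many maps $\Psi_i$ by smooth equivariant maps,
uniformly and in $W^{1,2}$, and interpolate as before. For close approximations
all areas remain below $A=\pi\Delta+1$, and the open conditions on $\alpha$ and
$\beta$ persist. Let $\rho_t$ be the pullback of the metric of $Q$ by $\Phi_t$,
plus a sufficiently small multiple of a fixed metric on $\Sigma$. Finally, rescale
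the parameter to $[0,1]$.
\end{proof}

From now on we put $L=3A+8$, we take $\ep$ and $m$ from Lemma \ref{margulis} for
this $L$, and we fix a family as in Lemma \ref{family} for this $\ep$. We write
$d=\dc(\alpha,\beta)$.

\subsection{Systoles}
A \emph{systole} of $\rho_t$ is a shortest non-contractible closed curve. It is a
simple geodesic, and its length is at most $\sqrt{2A}\le A$ by the systolic
inequality \cite{Heb82}.

Two distinct systoles of one metric meet at most once. Indeed, given two
intersection points, take the shorter arc between them on each systole. The loop
formed by these arcs has corners and is no longer than a systole, so it is
contractible. Replacing the longer arc by the shorter one then gives a systole
with corners, which is impossible. In particular, two systoles of one metric have
distance at most $2$ in $\mathcal{C}$.

\begin{lem}\label{systoles}
For every integer $j$ with $2\le j\le d-3$, some $\rho_t$ has a systole $\gamma$
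with $\dc(\alpha,\gamma)\in\{j,j+1\}$.
\end{lem}

\begin{proof}
Let $\gamma$ be a systole of $\rho_0$. If it meets $\alpha$, then by Lemma
\ref{margulis}(1) the set $\Phi_0(\alpha\cup\gamma)$ projects into one component
of $N^{<\ep_0}$. The loops $\alpha$ and $\gamma$, based at a common point, then
commute in $\Gamma$ and hence in $G$. Being simple, they are isotopic. So
$\dc(\alpha,\gamma)\le1$ in every case. In the same way, a systole $\gamma$ of
$\rho_1$ has $\dc(\beta,\gamma)\le1$, and thus $\dc(\alpha,\gamma)\ge j+2$.

Only finitely many curves have length at most $A$ for some $\rho_t$, and the
length of each depends continuously on $t$. Therefore the set of $t$ for which
some systole has $\dc(\alpha,\gamma)\le j-1$ is closed, and so is the set of $t$
for which some systole has $\dc(\alpha,\gamma)\ge j+2$. These sets are non-empty
and disjoint, so they do not cover $[0,1]$.
\end{proof}

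\subsection{Short curves along a line}

\begin{lem}\label{line}
Let $\sigma:\mb{R}\to Q$ be a proper path which meets the image of every marked
map. For every systole $\gamma$ of any $\rho_t$ there is a curve $\delta$ with
$\dc(\gamma,\delta)\le1$ such that $\Phi_t(\delta)$ is freely homotopic to a loop
of length at most $L$ based on $\sigma$.
\end{lem}

\begin{proof}
Choose a smooth $2$-Lipschitz function $h$ on $(\Sigma,\rho_t)$ which differs by
at most $1$ from $x\mapsto d_Q(\Phi_t(x),\sigma)$. By the coarea formula, $h$ has
a regular value $r\in[A+1,A+3]$ whose level set has total length at most $A$.

If $\gamma$ meets $\{h\le r\}$, take $\delta=\gamma$. If it does not, and some
component of $h^{-1}(r)$ is essential, take that component as $\delta$; it is
disjoint from $\gamma$. In both cases $\Phi_t(\delta)$ has length at most $A$ and
comes within distance $A+4$ of $\sigma$. Joining it to $\sigma$ gives a loop of
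length at most $3A+8=L$.

It remains to exclude that $h>r$ on $\gamma$ while every component of $h^{-1}(r)$
bounds a disk in $\Sigma$. In that case the maximal such disks are disjoint. Their
complement is connected, misses $h^{-1}(r)$ and contains $\gamma$. So $h>r$ on the
complement, and its image misses $\sigma$. The boundary of each disk is mapped to
a contractible loop of length at most $A$, at distance at least $A$ from $\sigma$.
This loop lifts to a ball of radius $A/2$ about a point of the lift, and hence
bounds a disk in $Q$ which misses $\sigma$. Redefine $\Phi_t$ on the maximal disks
accordingly. As $\pi_2(Q)=0$, the new map is still marked. But it misses $\sigma$,
a contradiction.
\end{proof}

\subsection{The proof of Proposition \ref{width}}

\begin{proof}
Take a path between the two cusps of $\ep$-thick length less than $D+1$. Extend it
by rays going out the cusps to a proper path $\mb{R}\to N$, and make $S$
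transverse to it. Since $S$ separates the cusps, the number of crossings is odd.
Each crossing lifts to a crossing of $\hat S$ with exactly one lift of the path.
Hence some lift $\sigma:\mb{R}\to Q$ crosses $\hat S$ an odd number of times. As
$\sigma$ is proper, the intersection number modulo $2$ is a homotopy invariant,
and $\sigma$ meets the image of every marked map. Fix a lift $\tilde\sigma$ of
$\sigma$ to $\mb{H}^3$.

By Lemmas \ref{systoles} and \ref{line}, for each $j$ with $2\le j\le d-3$ there
is a curve $\delta$ with
\[
j-1\le\dc(\alpha,\delta)\le j+2
\]
which is represented by an element of $G$ moving some point of $\tilde\sigma$ by
at most $L$. One curve serves at most four values of $j$, so we obtain at least
$(d-4)/4$ distinct curves.

On the other hand, $\tilde\sigma$ is a union of at most $D+2$ subpaths of
$\ep$-thick length at most $1$. By Lemma \ref{margulis}(2), the representing
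elements lie in at most $m(D+2)$ abelian subgroups of $\Gamma$. Each of these
meets the surface group $G$ in a cyclic group, and a cyclic group contains
representatives of at most one simple curve. Thus $(d-4)/4\le m(D+2)$.
\end{proof}

\section{Filling}\label{sec:filling}

We now prove the deterministic result behind Theorem \ref{main}.

\begin{thm}\label{filling}
There is $C=C(g)\ge3$ with the following property. Let $(f_1,f_2,f_3)$ be an
admissible triple with $d=\dc(a,f_2a)\ge C$. Then there are sets
$P_1,P_2\subset\mb{Z}$, each with at most $C$ elements, such that for all
$p\notin P_1$ and $q\notin P_2$ the manifold $M=M_{f_1T^pf_2T^qf_3}$ is
hyperbolic, $\vol(M)\ge d/C$, and
\[
\lambda_k(M)\le\frac{C\,k^2\vol(M)}{d^3}\qquad\text{for all }1\le k\le d/C .
\]
\end{thm}

Let $N$ be the drilled manifold. Take $\ep$ and $m$ from Proposition \ref{width},
and $\Lambda$ from Theorem \ref{dehn} for this $\ep$. Let $P_1$ and $P_2$ be the
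sets of exponents for which the slopes in Proposition \ref{drilled}(3) have
normalized length less than $\Lambda$. By Lemma \ref{slopes}, each has at most
$\Lambda^2+1$ elements. Fix $p\notin P_1$ and $q\notin P_2$. Then $M$ is
hyperbolic, and we have the embedding $\psi:N^{\ge\ep}\to M^{\ge\ep/2}$ of Theorem
\ref{dehn}.

\subsection{A Lipschitz function}
Let $D$ be the $\ep$-width of $N$, and let $\nu$ be the volume of a ball of radius
$\ep/4$ in $\mb{H}^3$.

\begin{lem}\label{function}
There is a $2$-Lipschitz function $v:M\to\mb{R}$ such that, for every $s\in[0,D]$,
the set $\{|v-s|<1/2\}$ has volume at least $\nu$.
\end{lem}

\begin{proof}
For $x\in N$, let $u(x)$ be the infimum of the $\ep$-thick lengths of paths from
the cusp of $\alpha$ to $x$. This function is $1$-Lipschitz and constant on each
component of $N^{<\ep}$. So it is constant on each boundary torus of $N^{\ge\ep}$.
It equals $0$ and $D$ on the tori of the two cusps, and hence it takes every value
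in $[0,D]$ on the connected set $N^{\ge\ep}$.

Every torus in the closed hyperbolic manifold $M$ compresses to a sphere and
therefore separates. Thus each component of $M-\psi(N^{\ge\ep})$ is bounded by a
single torus, and $u\circ\psi^{-1}$ extends by constants to a $2$-Lipschitz
function $v$ on $M$. Each $s\in[0,D]$ is the value of $v$ at a point of
$M^{\ge\ep/2}$. The ball of radius $\ep/4$ about this point is embedded, and on it
$|v-s|\le\ep/2<1/2$.
\end{proof}

\subsection{The proof of Theorem \ref{filling}}
As in \cite{BGH20} and \cite{HV22}, we conclude with the min-max principle.

\begin{proof}
We have $d=\dc(\alpha,\beta)$. If $C\ge128m$, then Proposition \ref{width} gives
$D\ge d/(8m)$, and every $k$ with $1\le k\le d/C$ satisfies $8(k+1)\le D$. Lemma
\ref{function}, applied to $s=0,1,\dots,\lfloor D\rfloor$, shows that
$\vol(M)\ge\nu D$.

Divide $[0,D]$ into $2k+2$ open intervals of length $w=D/(2k+2)\ge4$. Their
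preimages under $v$ are disjoint, so we can select $k+1$ intervals whose preimages
have volume at most $\vol(M)/(k+1)$. For a selected interval $I$, let
$\theta_I(x)$ be the distance from $v(x)$ to $\mb{R}-I$. The middle half of $I$
contains at least $w/4$ disjoint open unit intervals, and $\theta_I\ge w/4$ on
their preimages. Hence
\[
\int_M\theta_I^2\ge\frac{\nu w^3}{64},\qquad
\int_M|\nabla\theta_I|^2\le\frac{4\vol(M)}{k+1}.
\]
The $k+1$ functions $\theta_I$ are non-zero on disjoint sets, so the min-max
principle yields
\[
\lambda_k(M)\le\frac{256\vol(M)}{\nu(k+1)w^3}
=\frac{2048\,(k+1)^2\vol(M)}{\nu D^3}.
\]
Since $D\ge d/(8m)$, and $m,\nu,\Lambda$ depend only on $g$, the theorem holds for
a sufficiently large $C=C(g)$.
\end{proof}

\section{Random Heegaard splittings}\label{sec:random}

In this section we show that Theorem \ref{filling} applies to $\omega_n$ with $d$
at least a fixed multiple of $n$. A \emph{word} is a finite sequence of elements
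of the support of $\mu$.

\subsection{Hempel distance and volume}
The only result on random walks that we quote is the following.

\begin{thm}[Maher, Theorem 1.1 of \cite{Ma10}]\label{maher}
There is $\kappa>0$ such that
\[
\mb{P}\bigl[\dc(\D,\omega_n\D)\ge\kappa n\bigr]
\stackrel{n\to\infty}{\longrightarrow}1 .
\]
\end{thm}

The upper bound on the volume is well known and holds for every word.

\begin{lem}\label{volume}
There is $V>0$ such that $\vol(M_f)\le Vn$ whenever $f=s_1\cdots s_n$ is given by
a word of length $n\ge1$ and $M_f$ is hyperbolic.
\end{lem}

\begin{proof}
Let $y$ be a singular relative fundamental cycle of $H$, and put $z=\partial y$.
Represent each $s$ in the support of $\mu$ by a diffeomorphism, and choose a
singular 3-chain $b_s$ in $\Sigma$ with $\partial b_s=s_*z-z$. Let $y'$ be the
copy of $y$ in the second handlebody, so that $\partial y'=f_*z$. Then
\[
y+\sum_{i=1}^n(s_1\cdots s_{i-1})_*\,b_{s_i}-y'
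\]
is a fundamental cycle of $M_f$, and its $\ell^1$-norm is at most a constant times
$n$. The volume of a closed hyperbolic 3-manifold is at most a universal multiple
of the norm of any fundamental cycle (see Chapter C of \cite{BP92}).
\end{proof}

\subsection{Twist blocks}
Fix an integer $K\ge1$. Choose a word $\mathbf{t}$ representing $T$, and let
$\bar{\mathbf{t}}$ be its formal inverse. Consider the $K$ words
\[
\mathbf{t}^{\,j}\,\bar{\mathbf{t}}^{\,K-j},\qquad j=1,\dots,K .
\]
They have a common length $b$ and represent the distinct powers $T^{2j-K}$. Since
$\mu$ is symmetric, $b$ consecutive steps of the walk spell each of them with the
same positive probability. A block of $b$ steps which spells one of these words is
called a \emph{twist block}.

Choose $J$ so large that, with probability at least $1-1/K$, there is a twist
block among $J$ consecutive disjoint blocks of $b$ steps. We call such a run of
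$J$ blocks a \emph{window}. For large $n$, fix two windows among the first $n$
steps, placed so that the remaining steps form three runs of length at least $n/4$
each. Let $x_1,x_2,x_3$ be the products of the steps in these runs.

With probability at least $1-2/K$, both windows contain a twist block. On this
event, select the first twist block in each window and write
\begin{equation}\label{decomposition}
\omega_n=f_1\,T^p\,f_2\,T^q\,f_3,
\end{equation}
where $T^p$ and $T^q$ are the values of the selected blocks, and $f_1,f_2,f_3$ are
the products of the steps before, between and after them.

\begin{lem}\label{uniform}
Condition on the positions of the selected blocks and on all steps outside them.
Then $f_1,f_2,f_3$ are determined, and each of $p$ and $q$ is uniformly
distributed on a set of $K$ integers.
\end{lem}

\begin{proof}
Replacing a selected block by another of the $K$ words changes neither the
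selected positions nor the probability of the sequence of steps.
\end{proof}

\begin{lem}\label{distances}
There is $R>0$, depending on $K$ but not on $n$, such that
\[
\min\bigl\{\dc(\D,f_1a),\ \dc(a,f_2a),\ \dc(a,f_3\D)\bigr\}
\ge\min_i\dc(\D,x_i\D)-2R .
\]
\end{lem}

\begin{proof}
We have $f_1=x_1y_1$, $f_2=y_2x_2y_3$ and $f_3=y_4x_3$, where each $y_i$ is a
product of at most $Jb$ steps. So $y_i$ and its inverse move $a$ by at most
$R=Jb\max_s\dc(a,sa)$, where $s$ ranges over the support of $\mu$. By the triangle
inequality, the three distances are at least $\dc(\D,x_1a)-R$, $\dc(a,x_2a)-2R$
and $\dc(a,x_3\D)-R$, respectively. The lemma follows because $a\in\D$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}
Let $\mathcal{E}_n$ be the event that $M=M_{\omega_n}$ is hyperbolic and satisfies
\begin{equation}\label{event}
\vol(M)\ge\frac{\kappa n}{5C},\qquad
\lambda_k(M)\le\frac{125\,C\,k^2\vol(M)}{\kappa^3n^3}
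\quad\text{for all }1\le k\le\frac{\kappa n}{5C}.
\end{equation}
This event does not depend on $K$.

Fix $K$. By Theorem \ref{maher}, with probability tending to one we have
$\dc(\D,x_i\D)\ge\kappa n/4$ for $i=1,2,3$. Suppose that this holds, that both
windows contain a twist block, and that $n$ is large in terms of $K$. By Lemma
\ref{distances}, the triple in \eqref{decomposition} is admissible and
$\dc(a,f_2a)\ge\kappa n/5\ge C$. Theorem \ref{filling} provides sets $P_1$ and
$P_2$, determined by the triple, such that $\mathcal{E}_n$ holds unless $p\in P_1$
or $q\in P_2$. By Lemma \ref{uniform}, the conditional probability of this
exception is at most $2C/K$. Therefore
\[
\liminf_{n\to\infty}\mb{P}[\mathcal{E}_n]\ge1-\frac{2C+2}{K}.
\]
Since $K$ is arbitrary, $\mb{P}[\mathcal{E}_n]\to1$.

On $\mathcal{E}_n$, Lemma \ref{volume} gives $n\ge\vol(M)/V$. Substituting this in
\eqref{event}, we find
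\[
\lambda_k(M)\le\frac{125\,CV^3}{\kappa^3}\cdot\frac{k^2}{\vol(M)^2}
\qquad\text{for all }1\le k\le\frac{\kappa\vol(M)}{5CV}.
\]
This proves the volume bounds and the bound on $\lambda_k$ for any $c>1$ which is
at least $V$, $5C/\kappa$, $5CV/\kappa$ and $125\,CV^3/\kappa^3$. For large $n$ we
have $\vol(M)\ge c$, so we may take $k=1$ and $k=\lfloor\vol(M)/c\rfloor$ to
obtain the last two inequalities of the theorem.
\end{proof}

\end{document}
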